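\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}[1]{\left[#1\right]_{\mathrm{av}}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A note on the bound states of a moving pair of\\ spin-orbit coupled fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether two spin-orbit coupled fermions bind depends on their total momentum $Q$. In the plane
the boundary of the binding region has been computed numerically, and it has also been claimed
that only $Q=0$ admits a bound state. We determine this region exactly for a point interaction
and every non-Abelian linear coupling. It is bounded and star-shaped, and its boundary is given
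by an elliptic integral. At weak attraction it shrinks to an explicit set with nonempty interior,
and this set is the same for all attractive short-range potentials. In three dimensions we find
all couplings and momenta that bind at every scattering length. For some of them a moving pair is
bound while the pair at rest is not.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{s1}

The two-body bound state governs the dilute limit of a Fermi gas with spin-orbit coupling. For a
pair at rest it is well understood \cite{VS11,Takei12,He12}. The coupling breaks Galilean
invariance, however, so the total momentum $Q$ acts on the relative motion like a Zeeman field
\cite{Shenoy13,Ebling22}, and a fast pair dissociates \cite{VS12,Takei12,Dong13,Ebling22}. In the
plane, Takei \emph{et al.}\ \cite{Takei12} derived the Green's function for general
Rashba--Dresselhaus coupling and solved the eigenvalue equation for small $Q$ and numerically.
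Ebling, Z\"ulicke and Brand \cite{Ebling22} mapped the binding region for isotropic coupling;
their analytic solution is for $Q=0$, and they treat $Q\neq0$ numerically. In contrast with
these works, Jur\v{s}\.{e}nas \cite{J14} concluded from the theory of rank one perturbations that
a translation invariant interaction of rank one binds only at $Q=0$. We apply the same theory,
find that this conclusion does not hold, and replace it by an exact criterion.

Let $\hbar=1$ and $m=1/2$. The single-particle Hamiltonian is $p^2+\sigma\cdot Ap$, where $A$ is a
real $3\times d$ matrix, and $d=2$ except in Sec.~\ref{s8}. The singular values of $A$ are
$a\geq b$, and we assume $b>0$. Rashba coupling $\alpha$ with Dresselhaus coupling $\alpha_D$
gives $a=|\alpha|+|\alpha_D|$ and $b=\bigl||\alpha|-|\alpha_D|\bigr|$. The two-fermion Hamiltonian
at momentum $Q$ is denoted $H(Q)$, and its essential spectrum is $[\Sigma(Q),\infty)$. As in
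\cite{VS12,Ebling22}, a \emph{bound state} is an eigenvalue of $H(Q)$ below $\Sigma(Q)$.
(Ref.~\cite{Takei12} compares with $\Sigma(0)$ instead.) The strength of the point interaction is
measured by the binding energy $E_b>0$ that it produces when $A=0$. Squares of vectors denote
squared lengths.

For $Q\neq0$ put
\begin{equation}\label{f}
y=|AQ|,\qquad \beta=\frac{a^2b^2Q^2}{y^2},\qquad
f(x)=(x-y)(x-a^2)(x-b^2)+\frac{y^2}{4}(x-\beta).
\end{equation}
The number $\beta\in[b^2,a^2]$ depends only on the direction of $Q$, and $y$ is a coordinate along
each ray. Define
\begin{equation}\label{y0}
y_0=\max\Bigl\{\beta,\ \sup_{\beta<x<a^2}Y(x)\Bigr\},\qquad
Y(x)=2x\left(1+\sqrt{1+\frac{x(x-\beta)}{(a^2-x)(x-b^2)}}\,\right)^{-1},
\end{equation}
with $y_0=\beta$ if the interval is empty. Let $E_c(Q)=0$ for $Q=0$ and for $y<y_0$, and let
\begin{equation}\label{Ec}
E_c(Q)=2y\exp\left\{-\int_y^\infty\left(\sqrt{\frac{x}{f(x)}}-\frac1x\right)dx\right\}
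\qquad(y\geq y_0),
\end{equation}
where a divergent integral means $E_c=0$. Finally, let
\begin{equation}\label{betac}
\beta_c=\begin{cases}a^2-b^2,&a^2\leq3b^2,\\[2pt]
\frac25\bigl(a^2+b^2+\sqrt{a^4-3a^2b^2+b^4}\,\bigr),&a^2>3b^2.\end{cases}
\end{equation}
In this note we prove the following.

\begin{theorem}[Point interaction in the plane]\label{T1}\leavevmode
\begin{enumerate}
\item[(i)] $H(Q)$ has a bound state if and only if $E_b>E_c(Q)$. It is then a single simple
eigenvalue $\lambda(Q)$. The rest of the spectrum of $H(Q)$ is purely absolutely continuous.
\item[(ii)] On each ray, $E_c$ is continuous and strictly increasing for $y\geq y_0$. There is a
finite $y_c\geq y_0$ such that the bound state exists exactly for $y<y_c$. As $E_b\to\infty$,
\begin{equation}\label{large}
y_c=E_b+\tfrac12\bigl(a^2+b^2+(2\ln2-1)\beta\bigr)+O(E_b^{-1}).
\end{equation}
\item[(iii)] If $\beta\leq\beta_c$, then $y_c>y_0$ for every $E_b$. If $\beta>\beta_c$, the
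critical momentum is pinned: $y_c=y_0=\beta$ on a whole interval $0<E_b\leq E_*$. It is pinned in
all directions if and only if $a<\sqrt2\,b$. For Rashba coupling, $a=b=\alpha$, the critical
momentum equals $\alpha$ if and only if
\begin{equation}\label{Estar}
E_b\leq E_*=2^{-1/3}\alpha^2\exp\Bigl\{-\tfrac{20}{9}\,5^{-1/4}K\Bigl(\tfrac{5+\sqrt5}{10}\Bigr)\Bigr\}
\approx0.034\,\alpha^2,
\end{equation}
where $K(m)=\int_0^{\pi/2}(1-m\sin^2\varphi)^{-1/2}d\varphi$.
\item[(iv)] $\lambda(Q)>\lambda(0)$ whenever $Q\neq0$ binds. The function $\lambda$ increases
along every ray, for every $E_b$, if and only if $a=b$. The full two-particle Hamiltonian has
purely absolutely continuous spectrum.
\end{enumerate}
\end{theorem}

\begin{theorem}[Short-range interaction in the plane]\label{T2}
Replace the point interaction by $\gamma V(r)$, where $\gamma>0$, and $V\leq0$ is bounded, even,
nonzero and satisfies $\int|V|(1+r^2)\,d^2r<\infty$. Let $\gamma_p$ be the largest $\gamma$ for
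which $-2\Delta+\gamma V\geq0$ on odd functions.
\begin{enumerate}
\item[(i)] A bound state of momentum $Q$ exists for every $\gamma>0$ if and only if $E_c(Q)=0$.
\item[(ii)] On each ray there is $y_c\in[y_0,\infty]$ such that a bound state exists for $y<y_c$
and none exists for $y>y_c$. Moreover, $y_c<\infty$ if and only if $\gamma<\gamma_p$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Point interaction in space]\label{T3}
Let $d=3$ and let $A$ have singular values $a\geq b\geq c$, with $b>0$. A bound state of momentum
$Q$ exists for every scattering length in the following cases, and in no others:
\begin{enumerate}
\item[(a)] $a=b=c$ and $|Q|<a$;
\item[(b)] $a=b>c$, $Q$ lies on the symmetry axis, and $c|Q|<a^2$;
\item[(c)] $a>b=c$, $Q$ lies on the symmetry axis, and $b^2(a^2-b^2)\leq a^2Q^2<b^4$.
\end{enumerate}
\end{theorem}

Binding in case (a) and at $Q=0$ in case (b) was found by Vyasanakere and Shenoy
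\cite{VS11,VS12}. Case (c) occurs when $a<\sqrt2\,b$, and it excludes $Q=0$.

\section{Translation symmetry}\label{s2}

The Fourier transform in the center-of-mass coordinate turns the two-particle Hamiltonian into the
direct integral $\int^\oplus H(Q)\,d^dQ$. The fibre space consists of those
$\psi\in L_2(\R^d;\C^2\otimes\C^2)$ which change sign when the relative momentum $k$ is reversed
and the spins are exchanged. With $p_\pm=Q/2\pm k$, the free fibre $H_0(Q)$ is multiplication by
\begin{equation}\label{H0}
H_0(Q,k)=2k^2+\tfrac12Q^2+\sigma^{(1)}\cdot Ap_++\sigma^{(2)}\cdot Ap_-.
\end{equation}

A pair interaction is the identity in the center-of-mass variable. The point interaction therefore
has rank one in every fibre and infinite rank in the whole space. In \cite{J14} it is replaced by
the rank one operator built on the vector $1\otimes\delta$, whose Fourier transform is supported
at $Q=0$. The relative wave function is also required there to be independent of $Q$, which
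translation symmetry does not imply. These two steps account for the different conclusion.

Put $q=AQ$, $y=|q|$ and $\kappa=2Ak$. The eigenvalues of \eqref{H0} are $2k^2+Q^2/2\pm u$ and
$2k^2+Q^2/2\pm v$, where $u=|Ap_+|+|Ap_-|$ and $v=|Ap_+|-|Ap_-|$. One has
\begin{equation}\label{uv}
u^2+v^2=y^2+\kappa^2,\qquad uv=q\cdot\kappa,\qquad |v|\leq y\leq u.
\end{equation}
We denote the lowest level, its minimum and its value at $k=0$ by
\[
e(k)=2k^2+\tfrac12Q^2-u,\qquad \Sigma(Q)=\min_ke(k),\qquad \Sigma_0(Q)=\tfrac12Q^2-y.
\]
In the plane the levels are nonconstant and real analytic away from $k=\pm Q/2$. Hence $H_0(Q)$
has purely absolutely continuous spectrum $[\Sigma(Q),\infty)$.

\section{Green's function}\label{s3}

Let $\xi$ be the singlet spinor and $\vartheta$ the angle between $Ap_+$ and $Ap_-$. The weight of
$\xi$ is $W=(1-\cos\vartheta)/4$ on each of the levels $\pm u$, and $(1+\cos\vartheta)/4$ on each
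of the levels $\pm v$. For $q\neq0$ let $\kappa_\parallel$ and $\kappa_\perp$ be the components of
$\kappa$ along and across $q$. By \eqref{uv}, $(u^2-y^2)(y^2-v^2)=y^2\kappa_\perp^2$, and so
\begin{equation}\label{W}
W=\frac{u^2-y^2}{2(u^2-v^2)}\geq\frac{u^2-y^2}{2u^2}\geq\frac{\kappa_\perp^2}{2u^2}.
\end{equation}
Put $\epsilon=2k^2+Q^2/2-\mu$. Summing over the four levels gives the singlet Green's function of
\cite{Takei12,Ebling22},
\begin{gather}
g_\mu(Q,k):=\langle\xi,(H_0(Q,k)-\mu)^{-1}\xi\rangle=\frac{\epsilon(\epsilon^2-y^2)}{D},\label{g}\\
D=(\epsilon^2-u^2)(\epsilon^2-v^2)=\epsilon^4-\epsilon^2(y^2+\kappa^2)+(q\cdot\kappa)^2.\notag
\end{gather}

Our starting point is that $D$ is a quadratic form in the unit vector $n=k/|k|$. With $s=4k^2$,
$N=A^TA$ and $w=NQ$,
\begin{equation}\label{M}
D=n\cdot M(s)n,\qquad M(s)=\epsilon^2(\epsilon^2-y^2-sN)+s\,ww^T .
\end{equation}
Everything so far holds for $d=2$ and $d=3$. Now let $d=2$, $T=a^2+b^2$ and $U=\epsilon^2-y^2$.
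The Cayley--Hamilton theorem gives $w^2=Ty^2-a^2b^2Q^2$, and
$w\cdot(\operatorname{adj}N)w=a^2b^2y^2$. Hence
\begin{align}
\det M&=\epsilon^4(U^2-sTU+s^2a^2b^2)+s\epsilon^2(Uw^2-sa^2b^2y^2)\notag\\
&=\epsilon^2U\bigl\{U(\epsilon^2-sT)+a^2b^2s(s-Q^2)\bigr\}.\label{det}
\end{align}
For a positive $2\times2$ matrix, the average of $(n\cdot Mn)^{-1}$ over the unit circle is
$(\det M)^{-1/2}$. For $\mu<\Sigma(Q)$ the angular average of the Green's function is therefore
\begin{equation}\label{gav}
\av{g_\mu}=\left(\epsilon^2-sT+\frac{a^2b^2s(s-Q^2)}{\epsilon^2-y^2}\right)^{-1/2},
\qquad \epsilon=\frac{s+Q^2}{2}-\mu .
\end{equation}

\section{Nevanlinna function}\label{s4}

Let $\chi_C=(2\pi)^{-1}\mathbf 1_{|k|\leq C}\,\xi$ and $-8\pi/\gamma_C=\ln(2C^2/E_b)$. The point
interaction is the limit of $H_0(Q)+\gamma_C\langle\chi_C,\cdot\rangle\chi_C$ as $C\to\infty$. The
vector $\phi_\mu(k)=(H_0(Q,k)-\mu)^{-1}\xi$ is square integrable, so the resolvents converge in
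norm to the resolvent of a self-adjoint operator \cite[Ch.~1]{AK00}:
\begin{gather}
(H(Q)-\mu)^{-1}=(H_0(Q)-\mu)^{-1}
-\frac2\pi\,\frac{\langle\phi_{\bar\mu},\cdot\rangle\phi_\mu}{F(\mu,Q)+\ln E_b},\label{Krein}\\
F(\mu,Q)=\lim_{C\to\infty}\left(\frac2\pi\int_{|k|\leq C}g_\mu\,d^2k-\ln2C^2\right)
=\lim_{S\to\infty}\left(\frac12\int_0^S\av{g_\mu}ds-\ln\frac S2\right).\label{F}
\end{gather}
Let $\rho$ be the image of $(2/\pi)\,d^2k$ under the four levels, each taken with its singlet
weight. Then $F$ is a Nevanlinna function with measure $\rho$:
\begin{equation}\label{rho}
F(\mu,Q)-F(\mu',Q)=\int\left(\frac1{t-\mu}-\frac1{t-\mu'}\right)d\rho(t).
\end{equation}
It is strictly increasing for $\mu<\Sigma(Q)$, and $F=-\ln|\mu|+o(1)$ as $\mu\to-\infty$. Thus
there is at most one bound state. It is simple, it solves
\begin{equation}\label{eig}
F(\lambda,Q)=-\ln E_b,
\end{equation}
and it exists if and only if $F(\Sigma-0,Q)>-\ln E_b$.

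Equations \eqref{gav} and \eqref{F} reduce the problem at every $Q$ to a single integral. For
$a=b=\alpha$ the braces in \eqref{det} factor as $Z(Z+y^2)$, where
$Z=\epsilon^2-2\alpha^2(\epsilon+\mu)$ does not depend on $Q$. Here $Z>0$, because
$Z+y^2=\epsilon^2-\kappa^2>0$. Hence
\begin{equation}\label{FR}
F(\mu,Q)=\lim_{R\to\infty}\left(\int_{Q^2/2-\mu}^R
\sqrt{\frac{\epsilon^2-y^2}{Z(Z+y^2)}}\,d\epsilon-\ln R\right).
\end{equation}
At $Q=0$ and $\mu=-\alpha^2/(2\sin^2\omega)$ this equals $-\ln|\mu|+2\omega\tan\omega$. Then
\eqref{eig} is the transcendental equation in \cite[Sec.~3]{J14}, with $E_b=8e^{-2j_\gamma}$.

It remains to find $F(\Sigma-0,Q)$. Set $\mu=\Sigma_0(Q)$ in \eqref{M} and put $x=y+s/4$. Then
$\epsilon=2x-y$ and $U=sx$, and \eqref{det} becomes
\begin{equation}\label{detf}
\det M(s)=4\epsilon^2s^2x\,f(x).
\end{equation}
This also holds for $Q=0$, with $f(x)=x(x-a^2)(x-b^2)$. For $k\neq0$ we have
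$\epsilon>y\geq|v|$, so $D$ has the sign of $\epsilon-u=e(k)-\Sigma_0$. There are two cases.

\emph{Case A: $f$ has a zero in $(y,\infty)$.} Then $M(s)$ is singular for some $s>0$, so
$e(k)\leq\Sigma_0$ for some $k\neq0$. Hence $e$ has a global minimum at some $k_*\neq0$, and
$u(k_*)\geq y+2k_*^2>y$. By \eqref{W}, the weight $W$ is bounded away from zero near $k_*$. Since
$u$ is convex,
\[
e(k_*+l)+e(k_*-l)\leq2\Sigma+4l^2,\qquad\text{so that}\qquad e(k_*+l)-\Sigma\leq4l^2 .
\]
Thus $g_\Sigma\geq W/(e-\Sigma)$ is not integrable near $k_*$, and $F(\Sigma-0,Q)=+\infty$.

\emph{Case B: $f>0$ on $(y,\infty)$.} Then $M(s)$ is nonsingular for all $s>0$. It is positive for
large $s$, and hence for all $s>0$. So $e(k)>\Sigma_0$ for $k\neq0$, and $\Sigma=\Sigma_0$. Now
$\av{g_\Sigma}=\frac12\sqrt{x/f}$ and $ds=4\,dx$. By monotone convergence,
\begin{equation}\label{Fth}
F(\Sigma-0,Q)=-\ln2y+\int_y^\infty\left(\sqrt{\frac x{f(x)}}-\frac1x\right)dx .
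\end{equation}

\section{Critical momentum}\label{s5}

Fix a direction. The point $Q=0$ belongs to case A. So does every $0<y<\beta$, because
$f(y)=y^2(y-\beta)/4<0$. Let $y\geq\beta$. A zero $x>y$ of $f$ must lie in $(\beta,a^2)$. For $x$
in this interval, $f(x)=0$ is a quadratic equation for $y$ whose only positive root is $Y(x)$.
Note that $Y(x)<x$, and that $Y(x)\to0$ as $x\to a^2$. It follows that case A holds for all
$y<y_0$, and that $f>0$ on $[y,\infty)$ for all $y>y_0$.

At $y=y_0$, continuity gives $f\geq0$ on $[y,\infty)$ and $\Sigma=\Sigma_0$. A zero in
$(y,\infty)$ is then a double zero, and it makes the integral in \eqref{Fth} infinite. We conclude
that, for every $Q$,
\begin{equation}\label{crit}
F(\Sigma-0,Q)=-\ln E_c(Q).
\end{equation}
This proves the criterion in Theorem~\ref{T1}(i).

For $y\geq y_0$ we have $\epsilon=2k^2+y$ at the threshold, and \eqref{g} can be written as
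\[
\frac1{g_\Sigma}=2k^2+y-\frac{\kappa_\parallel^2}{2k^2+y}
-\frac{\kappa_\perp^2}{4k^2}-\frac{\kappa_\perp^2}{4k^2+4y}.
\]
At fixed $k$, the components $\kappa_\parallel$ and $\kappa_\perp$ do not change along the ray.
So $g_\Sigma$, which is positive, decreases strictly with $y$, and $E_c$ increases strictly. The
function $E_c$ is smooth for $y>y_0$ by \eqref{Ec}, and continuous from the right at $y_0$ by
monotone convergence.

For large $y$ substitute $x=yt$. Uniformly in $t\geq1$,
\[
\sqrt{\frac xf}\,dx=\frac{dt}{t-\frac12}
\left(1+\frac{T(t-1)+\beta/(4t)}{2y\,(t-\frac12)^2}+O(y^{-2}t^{-2})\right).
\]
The integrals over $(1,\infty)$ of $(t-\frac12)^{-1}-t^{-1}$, of $(t-1)(t-\frac12)^{-3}$ and of
$t^{-1}(t-\frac12)^{-3}$ are $\ln2$, $1$ and $8\ln2-4$. Therefore
\[
E_c=y-\tfrac12\bigl(T+(2\ln2-1)\beta\bigr)+O(y^{-1}).
\]
Inverting this relation completes the proof of Theorem~\ref{T1}(ii).

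Let $E_*$ be the value of $E_c$ at $y_0$. Pinning occurs exactly when $E_*>0$. If $y_0>\beta$,
the supremum in \eqref{y0} is attained. Then $f$ has a double zero beyond $y_0$, and $E_*=0$.
At $y=\beta$,
\[
f(x)=(x-\beta)P(x),\qquad P(x)=\Bigl(x-\frac T2\Bigr)^2+\frac{\beta^2-(a^2-b^2)^2}{4}.
\]
If $P>0$ on $[\beta,\infty)$, then $y=\beta$ is in case B, which forces $y_0=\beta$. Hence $E_*>0$
if and only if $P>0$ on $[\beta,\infty)$. For $\beta\leq T/2$ this means $\beta>a^2-b^2$. For
$\beta>T/2$ it means $P(\beta)=\frac54\beta^2-T\beta+a^2b^2>0$. We distinguish two ranges.
\begin{itemize}
\item If $a^2\leq3b^2$, then $a^2-b^2\leq T/2$, and the condition reduces to $\beta>a^2-b^2$.
\item If $a^2>3b^2$, the condition fails for $\beta\leq T/2$. The quadratic
$\frac54\beta^2-T\beta+a^2b^2$ is negative at $\beta=T/2$, so $\beta$ must exceed its larger root.
\end{itemize}
In both ranges the condition is $\beta>\beta_c$. It holds for all $\beta\in[b^2,a^2]$ if and only
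if $a^2<2b^2$.

For Rashba coupling $E_*$ can be evaluated. By scaling take $\alpha=1$, so that $y_0=\beta=1$.
With $z=x-1$,
\[
\sqrt{\frac xf}=\frac{z+1}{\sqrt\Delta},\qquad
\Delta=z(z+1)\bigl(z^2+\tfrac14\bigr)=B^2+\frac z4,\qquad B=z^2+\frac z2 .
\]
The function $L=\ln\{(\sqrt\Delta+B)/(\sqrt\Delta-B)\}$ satisfies
\[
L'=\frac{2B'-B/z}{\sqrt\Delta}=\frac{3z+\frac12}{\sqrt\Delta},\qquad L(0)=0,\qquad
L=\ln(16z^3)+o(1)\quad(z\to\infty).
\]
So $\sqrt{x/f}=\frac13L'+\frac56\Delta^{-1/2}$. Substituting $z=1/t$ in the last term gives
\[
-\ln E_*=\frac13\ln2+\frac53\int_0^\infty\frac{dt}{\sqrt{(t+1)(t^2+4)}} .
\]
Let $\Omega$ be the last integral taken over $(-1,\infty)$. The substitution
$t+1=\sqrt5\tan^2(\varphi/2)$ gives $\Omega=2\cdot5^{-1/4}K\bigl((5+\sqrt5)/10\bigr)$. The Abel map
identifies the real points of the curve $\zeta^2=(t+1)(t^2+4)$ with the group
$\R/2\Omega\mathbb Z$. The line $\zeta=t+2$ meets the curve triply at $(0,2)$, so this point has
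order three. The integral over $(0,\infty)$ therefore equals $2\Omega/3$. This yields
\eqref{Estar} and completes the proof of Theorem~\ref{T1}(iii).

\section{Eigenspace}\label{s6}

We use the Aronszajn--Donoghue theorem in the following form \cite{D65,AK00,Simon05}. On the
orthogonal complement of the vectors $\phi_\mu$, the operators $H(Q)$ and $H_0(Q)$ coincide. On
their closed span, the singular part of $H(Q)$ is concentrated on the points $t$ where
$F(t+i0,Q)=-\ln E_b$. Such a point is an eigenvalue if and only if
$\int(t'-t)^{-2}d\rho(t')<\infty$.

Let $t>\Sigma$. Take a line $\ell$ through $0$ and $Q$, and a short segment parallel to $\ell$ and
disjoint from it, on which $e<t$. From each point of the segment draw the perpendicular half-line
pointing away from $\ell$. Along each half-line $e$ passes through the value $t$ within a fixed
compact set. On this set $e$ is Lipschitz and $u>y$, so $W$ is bounded away from zero. Hence
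$\rho([t-\eta,t+\eta])\geq C\eta$ for small $\eta$, with $C>0$, and $\Ima F(t+i\eta,Q)\geq C/2$.
There is thus no singular spectrum above $\Sigma$.

The threshold is not an eigenvalue either, because $\int(t-\Sigma)^{-2}d\rho=\infty$. This is
clear if $F(\Sigma-0,Q)=\infty$. Otherwise we are in case B, where $e(k)-\Sigma\leq2k^2$. By
\eqref{W} the integral then dominates a multiple of
$\int_{|k|<1}\kappa_\perp^2|k|^{-4}d^2k=\infty$. Theorem~\ref{T1}(i) is proved.

Next we compare $Q$ with $0$. Comparisons of this kind are familiar from lattice pairs
\cite{ALMM06} and from BCS theory \cite{FHSS12}. For $\mu<\Sigma(0)=-a^2/2$, the numbers
$h_\pm(p)=p^2\pm|Ap|-\mu/2$ are positive, and
\[
g_\mu(Q,k)=\sum_{i,j=\pm}\frac{W_{ij}}{h_i(p_+)+h_j(p_-)},\qquad
g_\mu(0,p)=\frac14\sum_{i=\pm}\frac1{h_i(p)} .
\]
The singlet weights $W_{ij}$ have row and column sums $1/2$. The inequality
$4/(h+h')\leq1/h+1/h'$ gives
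\[
g_\mu(Q,k)\leq\tfrac12\bigl(g_\mu(0,p_+)+g_\mu(0,p_-)\bigr).
\]
For $Q\neq0$ it is strict off the line $\ell$, since all four weights are positive there. Shifting
the cutoff disc by $Q/2$ changes the integral in \eqref{F} by $O(1/C)$. Hence
$F(\mu,Q)<F(\mu,0)$. Together with $\lambda(0)<\Sigma(0)$, this gives $\lambda(Q)>\lambda(0)$.

The set of binding momenta is open and star-shaped. By \eqref{eig} and the implicit function
theorem, $\lambda$ is real analytic on it, and we have just seen that it is not constant. So
$\lambda^{-1}$ maps null sets to null sets. With part (i), this shows that the direct integral is
purely absolutely continuous.

If $a=b$, an increase of $|Q|$ raises the lower limit in \eqref{FR} and lowers the integrand. So
$\lambda$ is strictly increasing in $|Q|$.

If $a>b$, consider the ray on which $y=a|Q|$ and $\beta=b^2$. Here $y_0<a^2$, so we can choose
$E_b$ with $y_0<y_c<a^2$. For $y_0<y<y_c$ put $\eta=\Sigma_0-\lambda>0$. By \eqref{W},
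\eqref{rho} and \eqref{crit},
\[
\ln\frac{E_b}{E_c}=\int\frac{\eta\,d\rho(t)}{(t-\Sigma_0)(t-\Sigma_0+\eta)}
\geq C\eta\int_{|k|<1}\frac{\kappa_\perp^2\,d^2k}{k^2(2k^2+\eta)}
=C'\eta\ln\Bigl(1+\frac2\eta\Bigr).
\]
The left side is $O(y_c-y)$, so $\eta=o(y_c-y)$. The slope of $\Sigma_0$ along the ray is $|Q|-a$,
which is negative at the critical momentum. Thus, just before the critical momentum, $\lambda$
exceeds its limit at that momentum, and it is not increasing. This completes the proof of
Theorem~\ref{T1}.

\section{Short-range interaction}\label{s7}

We now prove Theorem~\ref{T2}. The potential is relatively compact, so the essential spectrum is
unchanged. We use the Birman--Schwinger principle, as in the weak-coupling results of
\cite{Simon76}. It says that a bound state exists if and only if $\gamma\nu(Q)>1$, where
\[
\nu(Q)=\sup_{\|\psi\|=1}\int\bigl\langle\hat\varphi(k),(H_0(Q,k)-\Sigma)^{-1}\hat\varphi(k)
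\bigr\rangle\,d^2k,\qquad \varphi=|V|^{1/2}\psi .
\]
By the assumption on $V$, both $\hat\varphi$ and its gradient are bounded by $C\|\psi\|$.

Suppose that $E_c(Q)=0$. By \eqref{crit} there is a point $k_*$ near which $g_\Sigma$ is not
integrable. Take $\varphi$ proportional to $|V(r)|\cos(k_*\cdot r)\,\xi$. Since $V$ is even,
$\hat\varphi(k_*)$ is a nonzero multiple of $\xi\int|V|\cos^2(k_*\cdot r)\,d^2r$. Hence
$\nu(Q)=\infty$.

Suppose that $E_c(Q)>0$. Then case B holds, and the inverse matrix is bounded outside any
neighborhood of $k=0$. The eigenvalues of $H_0(Q,0)-\Sigma$ are $0,y,y,2y$, and the lowest one
belongs to a triplet spinor $\tau$. Near $k=0$, only the lowest level is singular, and its
eigenprojection $\Pi(k)$ is smooth. By antisymmetry $\hat\varphi(0)$ is a multiple of $\xi$, so
$|\Pi(k)\hat\varphi(k)|\leq C|k|\,\|\psi\|$. For $|k|\leq1$,
\[
\frac{k^2}{e(k)-\Sigma}=\frac{k^2(\epsilon+u)(\epsilon^2-v^2)}{D}\leq Cg_\Sigma ,
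\]
because $g_\Sigma=\epsilon sx/D\geq4y^2k^2/D$. Since $g_\Sigma$ is locally integrable,
$\nu(Q)<\infty$. This proves part (i).

For $y\geq y_0$,
\begin{equation}\label{Zeeman}
H_0(Q,k)-\Sigma=2k^2+J(k)+y(1+S_q),\qquad J(k)=(\sigma^{(1)}-\sigma^{(2)})\cdot Ak .
\end{equation}
Here $S_q$ is the total spin along $q$. It has eigenvalues $-1,0,0,1$, and $S_q\tau=-\tau$. The
right side of \eqref{Zeeman} is nondecreasing in $y$, so $\nu$ is nonincreasing along the ray.
Since $\nu=\infty$ for $y<y_0$, this gives the existence of $y_c$.

Let $\gamma\geq\gamma_p$. On odd scalar functions the map $\psi\mapsto\hat\varphi/|k|$ is compact.
Indeed, its kernel is a multiple of $|V(r)|^{1/2}\sin(k\cdot r)/|k|$, which is Hilbert--Schmidt for
$|k|\leq R$, and the remainder has norm $O(1/R)$. So the supremum
\[
\frac1{\gamma_p}=\sup_{\psi\ \mathrm{odd},\ \|\psi\|=1}\int\frac{|\hat\varphi|^2}{2k^2}\,d^2k
\]
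is finite and is attained at some $\psi_p$. We have $\langle\tau,J\tau\rangle=0$, and
$J(k)\tau=0$ only on the line $\kappa_\perp=0$. Jensen's inequality gives
$\langle\tau,(H_0-\Sigma)^{-1}\tau\rangle>1/(2k^2)$ off this line. The trial vector $\psi_p\tau$
then shows that $\nu(Q)>1/\gamma_p$ for all $y\geq y_0$. Hence $y_c=\infty$.

Let $\gamma<\gamma_p$ and $\theta=1-\gamma/\gamma_p$. Write $\psi=\psi_1\tau+\psi_2$, where
$\psi_2$ is pointwise orthogonal to $\tau$. The function $\psi_1$ is odd. Note that
$\|J(k)\|\leq2a|k|$. In the quadratic form of $H_0(Q)+\gamma V-\Sigma$:
\begin{itemize}
\item the term in $\psi_1$ is at least $2\theta\|\nabla\psi_1\|^2$;
\item the cross term is at least $-2\theta\|\nabla\psi_1\|^2-(2a^2/\theta)\|\psi_2\|^2$;
\item the term in $\psi_2$ is at least $(y-a^2/2-\gamma\|V\|_\infty)\|\psi_2\|^2$.
\end{itemize}
The sum is nonnegative for large $y$, so $y_c<\infty$. Theorem~\ref{T2} is proved.

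\section{Three dimensions}\label{s8}

For $d=3$ and scattering length $a_s$, the same construction leads to the eigenvalue equation
\[
\int\left(g_\lambda(Q,k)-\frac1{2k^2}\right)\frac{d^3k}{(2\pi)^3}=-\frac1{8\pi a_s}.
\]
The integrand is $O(|k|^{-4})$ at infinity. The left side increases from $-\infty$ as $\lambda$
runs up to $\Sigma$. So every scattering length gives a bound state if and only if
$\sqrt s\,\av{g_\Sigma}$ fails to be locally integrable on $[0,\infty)$.

Take $\mu=\Sigma$ in \eqref{M}. Then $\epsilon=\epsilon_0+s/2$, where
$\epsilon_0=\max_k(u-2k^2)$ is positive and at least $y$. Moreover $M(s)\geq0$ for all $s>0$. For
a positive matrix with eigenvalues $m_1\geq m_2\geq m_3$ and for $0<\theta<1/2$,
\begin{equation}\label{AMGM}
\av{(n\cdot Mn)^{-1}}\leq C_\theta\,(m_1m_2)^{-(1-\theta)/2}\,m_3^{-\theta}.
\end{equation}
This follows from the weighted arithmetic--geometric mean inequality, because
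$\prod|n_i|^{-2\theta_i}$ is integrable on the sphere when every $\theta_i<1/2$. Since $\det M(s)$
is a nonzero polynomial, $m_3$ vanishes at finitely many points and to finite order. Taking
$\theta$ small, we see that a point $s_0>0$ with a one-dimensional kernel causes no divergence.

The point $s=0$ causes none either. If $\epsilon_0>y$, then $M(0)>0$. If $\epsilon_0=y$, put
$x=y+s/4$. Then
\[
g_\Sigma=\frac{\epsilon x}{n\cdot\widetilde Mn},\qquad \widetilde M=M/s=\epsilon^2(x-N)+ww^T .
\]
We have $Q\cdot\widetilde M(0)Q=y^3Q^2>0$, so $\widetilde m_1$ is bounded away from zero. By
interlacing, $0\leq\widetilde m_3\leq\epsilon^2(x-b^2)\leq\widetilde m_2$. This forces
$y\geq b^2$, and therefore $\widetilde m_2\geq y^2s/4$. Now \eqref{AMGM} with small $\theta$ gives
integrability.

On the other hand, suppose that $\mathcal K=\Ker M(s_0)$ has dimension at least two for some
$s_0>0$. The smooth nonnegative function $D$ then vanishes on a circle in $k$-space, so it is at
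most a constant times the squared distance to that circle. The integral diverges. It remains to
decide when such a kernel occurs.

The space $\mathcal K$ contains a unit vector $n_0\perp w$. By \eqref{M}, $Nn_0=\varsigma n_0$ for
some $\varsigma$, and $n_0\cdot M(s)n_0=\epsilon^2(\epsilon^2-y^2-s\varsigma)$ for all $s$. This
nonnegative function has a double zero at $s_0$. Hence $\epsilon^2-y^2=s_0\varsigma$ and
$\epsilon=\varsigma$ at that point, and
\[
M(s_0)=s_0\bigl\{\epsilon^2(\varsigma-N)+ww^T\bigr\},\qquad
M'(s_0)=\epsilon s_0(\varsigma-N)+M(s_0)/s_0 .
\]
For $n\in\mathcal K$, positivity of $M$ requires $n\cdot M'(s_0)n=0$, that is,
$n\cdot(\varsigma-N)n=0$. The equation $M(s_0)n=0$ then gives $w\cdot n=0$ and $Nn=\varsigma n$.
Thus $\varsigma$ is a repeated eigenvalue of $N$, so $\varsigma=b^2$, and $Q\perp\mathcal K$.

We may therefore assume that $N=b^2$ on a plane orthogonal to $Q$. Let $c_0^2$ be the remaining
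eigenvalue of $N$. Then $M(s)$ is diagonal. Its entries are $\epsilon^2(\epsilon^2-y^2-sb^2)$ on
the plane and $(\epsilon^2-y^2)(\epsilon^2-sc_0^2)$ on the axis. Consequently
\[
\epsilon_0=\max\Bigl\{\tfrac12c_0^2,\ \max_{s\geq0}\bigl(\sqrt{y^2+sb^2}-\tfrac12s\bigr)\Bigr\}.
\]
The inner maximum is attained at a positive $s$ if and only if $y<b^2$, and it then equals
$(b^4+y^2)/(2b^2)$. The entry on the plane therefore vanishes for some $s>0$ if and only if
\[
b^2(c_0^2-b^2)\leq y^2<b^4 .
\]
The cases $c_0=b$, $c_0<b$ and $c_0>b$ are (a), (b) and (c) of Theorem~\ref{T3}, which is now
proved.

\section{Conclusion and discussion}\label{s9}

In the plane, every non-Abelian linear coupling binds a pair for all momenta in a neighborhood of
$Q=0$, however weak the attraction. For a point interaction the exact condition is $E_b>E_c(Q)$.
What remains of the special role assigned to $Q=0$ in \cite{J14} is that it is the unique minimum
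of the dispersion. The full Hamiltonian has no eigenvalue at all, since its bound states form an
absolutely continuous band. In three dimensions even the existence of a bound state can favor
$Q\neq0$: for $b=c<a<\sqrt2\,b$ and small negative $a_s$, the pairs in Theorem~\ref{T3}(c) are
bound and the pair at rest is not.

The assumption $b>0$ is needed in Theorem~\ref{T1}. For equal Rashba and Dresselhaus couplings one
has $b=0$, and \eqref{g} reduces to $\epsilon/(\epsilon^2-\kappa^2)$. The eigenvalue
$Q^2/2-a^2/2-E_b$ then exists for every $Q$, and it is embedded in the continuum when $y$ is large.

Theorem~\ref{T2} shows that the set $\{E_c=0\}$ depends only on the kinetic energy, whereas the
fate of a fast pair depends on the range of the force. A fast pair is nearly spin polarized, and
it stays bound at all momenta exactly when the odd-wave attraction is at least critical. We have
not treated Zeeman fields or potentials that change sign, and in three dimensions we have not
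determined the critical momentum at a given scattering length.

\begin{thebibliography}{99}
\bibitem{VS11} J.~P. Vyasanakere and V.~B. Shenoy, Phys. Rev. B \textbf{83}, 094515 (2011);
arXiv:1101.0411.
\bibitem{Takei12} S.~Takei, C.-H. Lin, B.~M. Anderson and V.~Galitski, Phys. Rev. A \textbf{85},
023626 (2012); arXiv:1111.2340.
\bibitem{He12} L.~He and X.-G. Huang, Phys. Rev. Lett. \textbf{108}, 145302 (2012).
\bibitem{Shenoy13} V.~B. Shenoy, Phys. Rev. A \textbf{88}, 033609 (2013).
\bibitem{Ebling22} U.~Ebling, U.~Z\"ulicke and J.~Brand, SciPost Phys. \textbf{12}, 167 (2022);
arXiv:2112.09336.
\bibitem{VS12} J.~P. Vyasanakere and V.~B. Shenoy, New J. Phys. \textbf{14}, 043041 (2012);
arXiv:1108.4872.
\bibitem{Dong13} L.~Dong, L.~Jiang, H.~Hu and H.~Pu, Phys. Rev. A \textbf{87}, 043616 (2013);
arXiv:1211.1700.
\bibitem{J14} R.~Jur\v{s}\.{e}nas, \emph{A note on the spectrum of a two-particle Rashba
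Hamiltonian}, arXiv:1404.1316 (2014).
\bibitem{AK00} S.~Albeverio and P.~Kurasov, \emph{Singular Perturbations of Differential
Operators} (Cambridge University Press, 2000).
\bibitem{D65} W.~F. Donoghue, Comm. Pure Appl. Math. \textbf{18}, 559 (1965).
\bibitem{Simon05} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American
Mathematical Society, 2005), Chs.~11--12.
\bibitem{ALMM06} S.~Albeverio, S.~N. Lakaev, K.~A. Makarov and Z.~I. Muminov, Commun. Math. Phys.
\textbf{262}, 91 (2006).
\bibitem{FHSS12} R.~L. Frank, C.~Hainzl, R.~Seiringer and J.~P. Solovej, J. Amer. Math. Soc.
\textbf{25}, 667 (2012).
\bibitem{Simon76} B.~Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).
\end{thebibliography}

\end{document}
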